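\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{\bf\Large Sharp Thresholds for Maximal Function Characterizations of
Operator-Weighted Hardy Spaces with Applications to Hilbert and Martingale Transforms
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42B30; Secondary 42B25, 42A50, 47A56, 60G46.\endgraf
{\it Key words and phrases.} Hardy space, matrix weight, operator weight,
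maximal function, angle between past and future, martingale transform.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.8cm}
{\small {\bf Abstract}\quad
Let $p\in(0,2]$ and let $W$ be a weight whose values are matrices of arbitrary
size or operators on a Hilbert space. We find two exact thresholds for the maximal
function theory of $W$-weighted Hardy spaces to be independent of the dimension.
On the circle, the weighted non-tangential maximal function characterizes the Hardy
space whenever the angle between past and future exceeds $\pi/4$, and this may fail
when the angle is at least $\pi/4$ but no larger bound is available. For continuous
martingales, the condition $[W]_{A_2}\le Q$ implies a dimension-free weighted Doob
inequality if and only if $Q<\sec^2\theta_*\approx1.547$, where
$\sin\theta_*+2\theta_*/\pi=1$. As applications, we show that, for operator weights,
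the boundedness of the Hilbert transform implies neither that of the martingale
transforms nor the Littlewood--Paley inequality, and we prove a dimension-free
maximal theorem on $\mathbb R^n$.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Matrix weights come from the prediction theory of Wiener and Masani \cite{wm}.
A basic problem there is to decide when the past and the future of a stationary
process make a positive angle or, equivalently, when the Hilbert transform is bounded
on the $L^2$ space weighted by the spectral density $W$. Helson and Szeg\H o \cite{hs}
solved it for scalar densities. For $m\times m$ densities, Treil and Volberg \cite{tv}
showed that the answer is the matrix $A_2$ condition. Christ and Goldberg \cite{cg,go}
proved the corresponding maximal theorem, and the optimal dependence of the Hilbert
transform on the characteristic of the weight is now known \cite{dptv,jqwx}.
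Bu, Chen, Yang, and Yuan \cite{bcyy} developed a real-variable theory of
matrix-weighted Hardy spaces, which was continued in \cite{cyy,cyyz}. It rests on a
comparison of two maximal functions: one uses the value of the weight at a point, and
the other uses its averages, the reducing operators \cite[Theorem 2.28]{bcyy}.

The constants in these results depend on $m$. For the Hilbert transform and the
martingale transforms, Gillespie, Pott, Treil, and Volberg \cite{gptv1,gptv2} showed
that this is unavoidable, so the $A_2$ condition is insufficient for operator weights.
In the positive direction, Petermichl and Pott \cite{pp} proved that, for an operator
weight, the uniform boundedness of the dyadic martingale transforms on all grids implies
the boundedness of the Hilbert transform. Lauzon \cite{la} studied maximal functions with
operator weights, and Hyt\"onen, Li, Yang, and Yuan \cite{hlyy} recently built a theory
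of function spaces with operator-valued $A_p$ weights. To our knowledge, two
\emph{questions} have remained unanswered. Does the maximal function theory of Hardy
spaces survive in infinite dimensions? Does the Hilbert transform control the rest of
the theory, as it does for finite matrices and, by Bourgain's theorem \cite{bo}, for
unweighted Banach-valued functions?

In this article, we answer both. The answer to the first depends on the
\emph{size} of the constant in the hypothesis. If the angle between past and future
exceeds $\pi/4$, then the two maximal functions and the Riesz projections define the
same Hardy space for every $p\in(0,2]$, with constants independent of the dimension.
This is false if the angle is only assumed to be at least $\pi/4$. Under the
Muckenhoupt condition for continuous martingales there is a similar transition, at
the characteristic $Q_*\approx1.547$. In both cases we also settle the endpoint.
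The answer to the second question is negative. However close the angle is to $\pi/2$,
the martingale transforms and the Littlewood--Paley $g$-function may be unbounded.

The main novelty is a proof of the maximal inequality that never uses the operator
norm $\|W^{1/2}(x)A_Q^{-1}\|$, where $A_Q$ is a reducing operator. Instead we
approximate the path of a martingale by chains of vectors and apply a scalar reverse
H\"older inequality to each link. The thresholds come from the competition between two
sharp exponents, one governing the number of links and the other their integrability.
Our examples attain both exponents at once.

Several ingredients are classical. Chaining along jump times goes back to L\'epingle
\cite{le} and Bourgain \cite{bo2}, and the use of Brownian motion to Burkholder, Gundy,
and Silverstein \cite{bgs}. Lemma \ref{nest} is a sharp Hilbert space form of the
Gurarii--James estimates \cite{gg,ja}. The examples start from Babenko's conditional
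bases \cite{ba}, whose quantitative properties were exploited in \cite{stw,ni}.
Conjugation by a diagonal matrix of independent characters is a device familiar from
work on matrix paraproducts \cite{nptv,mei}.

The article is organized as follows.

In Section \ref{s2}, we prove the maximal function characterization and the sharpness
of the angle $\pi/4$; see Theorem \ref{main}. The chaining argument is Proposition
\ref{chain}.

In Section \ref{s3}, we determine the critical $A_2$ characteristic for continuous
martingales; see Theorem \ref{doob}.

In Section \ref{s4}, we show that the converse of the Petermichl--Pott theorem fails
(Theorem \ref{haar}) and treat the maximal operator on $\mathbb R^n$ (Theorem \ref{rn}).
We do not determine the critical value of the characteristic defined by cubes.

Finally, we fix some notation. The unit circle $\T=\partial\mathbb D$ carries its
normalized measure, and $f[z]$ is the Poisson integral of $f$ at $z\in\mathbb D$.
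The projection onto the nonnegative frequencies is $P_+$, and $P_-:=I-P_+$.
For a nonnegative operator $W$, let $|v|_W:=\langle Wv,v\rangle^{1/2}$.
We write $A\lesssim B$ if $A\le CB$, and $A\sim B$ if $A\lesssim B\lesssim A$.
\emph{Such constants never depend on the dimension of the space on which the weight acts.}

\section{Maximal Function Characterizations\label{s2}}

In this section, we determine when the weighted maximal function characterizes the
Hardy space. Let $\mathcal H$ be a separable Hilbert space.

\begin{definition}
An \emph{operator weight} on a probability space is a weakly measurable function $W$,
whose values are bounded, nonnegative, injective operators on $\mathcal H$, such that
$|v|_W^2$ is integrable for every $v\in\mathcal H$. If $\mathcal H=\mathbb C^m$, it is a
\emph{matrix weight}. Let
$$\|f\|_{L^p_W}:=\big\|\,|f|_W\big\|_{L^p},\qquad
\langle f,g\rangle_W:=\int\langle Wf,g\rangle,\qquad \|f\|_W:=\|f\|_{L^2_W}.$$
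\end{definition}

We use $W^{1/2}$ for every $p$, so our $W$ corresponds to the weight $W^{p/2}$ in
\cite{bcyy}. All test functions take values in finite-dimensional subspaces. By
compressing $W$ to such a subspace, an estimate for operator weights reduces to the same
estimate for matrix weights, uniformly in $m$. Conversely, let $W_1,W_2,\dots$ be matrix
weights for which the best constants tend to infinity. Then $\bigoplus_j\gamma_jW_j$, with
$\gamma_j>0$ and $\sum_j\gamma_j\int\operatorname{tr}W_j<\infty$, is an operator weight
for which the estimate fails. The quantities $\theta(W)$ and $[W]_{A_2}$ defined below do
not increase under compression, and for a direct sum they are the suprema over the summands.

\begin{definition}
For an operator weight $W$ on $\T$, let $\theta(W)$ be the least $\theta\in[0,\pi/2]$ such that
$$|\langle P_+f,P_-f\rangle_W|\le\sin\theta\,\|P_+f\|_W\|P_-f\|_W$$
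for all trigonometric polynomials $f$. The \emph{angle between past and future} is
$\pi/2-\theta(W)$.
\end{definition}

Recall that a projection in a Hilbert space has norm at most $\sec\theta$ if and only if
$|\langle x,y\rangle|\le\sin\theta\|x\|\|y\|$ for all $x$ in its range and $y$ in its
kernel. Thus $\|P_+\|=\sec\theta(W)$ on $L^2_W$. By the Cauchy--Schwarz inequality, the
condition $\theta(W)\le\theta$ is preserved by sums and averages of weights.

\begin{definition}
Let $\Gamma(\zeta):=\{z\in\mathbb D:|z-\zeta|<2(1-|z|)\}$ for $\zeta\in\T$. The
\emph{weighted} and the \emph{averaged non-tangential maximal functions} of $f$ are
$$\cN_Wf(\zeta):=\sup_{z\in\Gamma(\zeta)}|f[z]|_{W(\zeta)}\quad\text{and}\quad
\cN_{\mathbb A}f(\zeta):=\sup_{z\in\Gamma(\zeta)}|f[z]|_{W[z]}.$$
\end{definition}

The operators $W[z]^{1/2}$ play the role of the reducing operators. Here is our main result.

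\begin{theorem}\label{main}
Let $p\in(0,2]$ and $\theta\in(0,\pi/2)$. In {\rm(i)} and {\rm(ii)}, $W$ is an operator
weight on $\T$ with $\theta(W)\le\theta$, $f$ is a trigonometric polynomial, and the
constants depend only on $p$ and $\theta$.
\begin{enumerate}
\item[\rm(i)] $\|P_+f\|_{L^p_W}+\|P_-f\|_{L^p_W}\sim\|\cN_{\mathbb A}f\|_{L^p}\lesssim\|\cN_Wf\|_{L^p}$.
\item[\rm(ii)] If $\theta<\pi/4$, then
\begin{equation}\label{goal}
\|\cN_Wf\|_{L^p}\lesssim\|P_+f\|_{L^p_W}+\|P_-f\|_{L^p_W}.
\end{equation}
Hence all three quasi-norms in {\rm(i)} are equivalent.
\item[\rm(iii)] There is an operator weight with $\theta(W)\le\pi/4$ for which \eqref{goal}
fails for every $p\in(0,2]$. If $\theta>\pi/4$ and $0<\gamma<2\theta/\pi-1/2$, then, for
every $m\ge2$, there is an $m\times m$ weight with $\theta(W)\le\theta$ for which the best
constant in \eqref{goal} is at least $c_{p,\theta,\gamma}m^\gamma$.
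\end{enumerate}
\end{theorem}

\begin{remark}
For $p=2$, the theorem says that the bound $\|P_+\|\le\Lambda$ on $L^2_W$ implies the
Hardy--Littlewood inequality $\|\cN_Wf\|_{L^2}\lesssim\|f\|_W$ for all operator weights if
and only if $\Lambda<\sqrt2$. For $\mathcal H=\mathbb C$ and $W\equiv1$, parts (i) and (ii)
are the theorem of \cite{bgs}.
\end{remark}

\subsection{Angles and Nests}

We need the Helson--Szeg\H o theorem in the following well-known form.

\begin{lemma}\label{HS}
Let $\theta\in(0,\pi/2)$.
\begin{enumerate}
\item[\rm(i)] If $W$ is a continuous positive definite matrix function with
$\theta(W)\le\theta$, then there is a bounded analytic matrix function $h$ such that,
almost everywhere on $\T$ and for all vectors $u,v$,
\begin{equation}\label{h}
|\langle(W-h)u,v\rangle|\le\sin\theta\,|u|_W|v|_W.
\end{equation}
\item[\rm(ii)] If $g\in H^1$ is a nonzero scalar function with $|\arg g|\le\theta$, then
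$\theta(|g|)\le\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Wiener--Masani theorem \cite{wm}, $W=F_1^*F_1=F_2F_2^*$ with
$F_1^{\pm1},F_2^{\pm1}\in H^\infty$. Put $U:=F_2^{-1}WF_1^{-1}$. Since
$\langle Wf,g\rangle=\langle UF_1f,F_2^*g\rangle$, the Hankel operator with symbol $U$ has
norm at most $\sin\theta$. The matrix Nehari theorem \cite[Chapter 2]{pe} gives
$k\in H^\infty$ with $\|U-k\|_\infty\le\sin\theta$. Take $h:=F_2kF_1$.

For (ii), we have $\big||g|-g\cos\theta\big|\le|g|\sin\theta$ and
$\int g\,P_+f\,\overline{P_-f}=0$.
\end{proof}

\begin{lemma}\label{nest}
Let $\theta\in(0,\pi/2)$ and let $d_1,\dots,d_N$ be vectors in a Hilbert space. Suppose that,
for every $k$, $|\langle x,y\rangle|\le\sin\theta\|x\|\|y\|$ whenever
$x\in\operatorname{span}\{d_i:i\le k\}$ and $y\in\operatorname{span}\{d_i:i>k\}$. Then
$$\sum_{i=1}^N\|d_i\|^2\le C_\theta N^{2\theta/\pi}\Big\|\sum_{i=1}^Nd_i\Big\|^2.$$
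\end{lemma}

\begin{proof}
We may assume that the $d_i$ are nonzero, and hence linearly independent. Put
$w(\zeta):=\|\sum_i\zeta^id_i\|^2>0$. Let $g$ and $g'$ be scalar trigonometric polynomials
with nonnegative and negative frequencies, respectively. By Parseval's identity,
$$\langle g,g'\rangle_w=\sum_{n\in\mathbb Z}\Big\langle\sum_{i\le n}\widehat g(n-i)d_i,\
\sum_{i>n}\widehat{g'}(n-i)d_i\Big\rangle .$$
The hypothesis and the Cauchy--Schwarz inequality give $\theta(w)\le\theta$.

Let $h$ be given by Lemma \ref{HS}(i). Averaging \eqref{h} gives
$|w[z]-h[z]|\le w[z]\sin\theta$. Thus $|h[z]|\sim w[z]$, and $h^{\pi/(2\theta)}$ has
nonnegative real part. With $r:=1-1/N$, the Schwarz--Pick lemma yields
$$\sum_i\|d_i\|^2=w[0]\lesssim N^{2\theta/\pi}w[r]
=N^{2\theta/\pi}\sum_{i,j}r^{|i-j|}\langle d_i,d_j\rangle .$$
Split $\{1,\dots,N\}$ into intervals by cutting each gap independently with probability
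$1/N$. The last sum is the expectation of $\sum_I\|\sum_{i\in I}d_i\|^2$ over these
intervals $I$. Each term is at most $4\sec^2\theta\,\|\sum_{i=1}^Nd_i\|^2$, and the expected
number of intervals is at most $2$.
\end{proof}

\subsection{A Chaining Inequality}

A filtration $(\cF_t)_{t\in[0,\infty]}$ is called \emph{continuous} if it satisfies the
usual conditions, $\cF_0$ is trivial, and all its martingales have continuous paths.
For a stopping time $\tau$, we write $\E_\tau$ for the conditional expectation.
Given an $\cF_\infty$-measurable matrix weight $W$ and a bounded vector-valued random
variable $f$, put
$$W_t:=\E_tW,\quad |v|_t:=|v|_{W_t},\quad f_t:=\E_tf,\quad
f^*:=\sup_t|f_t|_W,\quad f^\sharp:=\sup_t|f_t|_t .$$
Almost surely, $W_t$ is positive definite for all $t$. If $v$ is $\cF_\tau$-measurable, then
$\E_\tau|v|_W^2=|v|_\tau^2$.

\begin{proposition}\label{chain}
Let $q\in(2,\infty)$, $\beta\in[0,1)$, and $B\ge1$. Assume that, for all vectors $v$, all
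bounded $f$, all $N\in\mathbb N$, and all stopping times $\tau$ and $\tau_0\le\dots\le\tau_N$,
\begin{gather}
\E_\tau|v|_W^q\le B|v|_\tau^q,\label{R}\\
\sum_{i=1}^N\|f_{\tau_i}-f_{\tau_{i-1}}\|_W^2\le BN^\beta\|f_{\tau_N}-f_{\tau_0}\|_W^2.\label{V}
\end{gather}
If $2/q+\beta<1$ and $p\in(0,q]$, then $\|f^*\|_{L^p}\le C\|f^\sharp\|_{L^p}$, where $C$
depends only on $p,q,\beta$, and $B$.
\end{proposition}

\begin{proof}
Inequality \eqref{R} extends to $\cF_\tau$-measurable $v$ by approximation. Applying
\eqref{V} to $\one_A(f_{\tau_N}-f_{\tau_0})$ with $A\in\cF_{\tau_0}$ shows that it also holds
conditionally on $\cF_{\tau_0}$.

Let $\sigma\le\sigma'$ be stopping times such that $|f_t|_t\le1$ on $[\sigma,\sigma']$
whenever $\sigma<\sigma'$. We claim that
\begin{equation}\label{local}
\E_\sigma\sup_{\sigma\le t<\sigma'}|f_t|_W^q\lesssim\one_{\{\sigma<\sigma'\}},
\end{equation}
where an empty supremum is zero.

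\emph{Step 1: counting the jumps.} For $j\ge0$, let $\tau_0^j:=\sigma$ and
$$\tau^j_{i+1}:=\sigma'\wedge\inf\big\{t>\tau_i^j:\ |f_t-f_{\tau_i^j}|_t\ge2^{-j}\big\}.$$
Let $n_j$ be the number of $i\ge0$ with $\tau_i^j<\sigma'$. We omit the superscript $j$ in
this step. For every $i$ and $N$, we have $\E_{\tau_i}|f_{\tau_{i+N}}-f_{\tau_i}|_W^2\le4$.
On the event $\{\tau_{i+N}<\sigma'\}$, each of the $N$ intermediate increments has size
$2^{-j}$ in the norm attached to its right endpoint. Hence \eqref{V} gives
$$N4^{-j}\,\Pb(\tau_{i+N}<\sigma'\mid\cF_{\tau_i})
\le\sum_{l=i+1}^{i+N}\E_{\tau_i}|f_{\tau_l}-f_{\tau_{l-1}}|_W^2\le4BN^\beta .$$
For $N:=\lceil(8B4^j)^{1/(1-\beta)}\rceil$, this conditional probability is at most $1/2$.
Iterating, we obtain
\begin{equation}\label{count}
\E_\sigma n_j\le2N\lesssim2^{2j/(1-\beta)}.
\end{equation}

\emph{Step 2: chaining.} For $t\in[\sigma,\sigma')$, let $\pi_j(t)$ be the last of the times
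$\tau^j_i$ not exceeding $t$. Then $|f_t-f_{\pi_j(t)}|_t\le2^{-j}$, and so
$f_{\pi_j(t)}\to f_t$ as $j\to\infty$. On $\{\tau_i^j<\sigma'\}$, define the links
$$v_i^0:=f_{\tau_i^0},\qquad v_i^j:=f_{\tau_i^j}-f_{\pi_{j-1}(\tau_i^j)}\quad(j\ge1),$$
and put $v_i^j:=0$ elsewhere. The vector $v_i^j$ is $\cF_{\tau_i^j}$-measurable, and
$|v_i^j|_{\tau_i^j}\le2^{1-j}$. Let $Y_j:=\max_i|v_i^j|_W$. By \eqref{R} and \eqref{count},
$$\E_\sigma Y_j^q\le\sum_i\E_\sigma|v_i^j|_W^q\lesssim2^{-jq}\,\E_\sigma n_j
\lesssim2^{-jq+2j/(1-\beta)}.$$
Induction on $j$ gives $|f_{\pi_j(t)}|_W\le Y_0+\dots+Y_j$ for all $t\in[\sigma,\sigma')$.
Thus $|f_t|_W\le\sum_jY_j$. Since $2/(1-\beta)<q$, Minkowski's inequality proves \eqref{local}.

\emph{Step 3: summation.} For $k\in\mathbb Z$, let $\sigma_k:=\inf\{t:|f_t|_t>2^k\}$. Every
finite $t$ with $f_t\ne0$ lies in some interval $[\sigma_k,\sigma_{k+1})$, and in that case
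$f^\sharp>2^k$. Applying \eqref{local} to $2^{-k-1}f$ and using Jensen's inequality, we get
$$\E(f^*)^p\le\sum_k\E\sup_{\sigma_k\le t<\sigma_{k+1}}|f_t|_W^p
\lesssim\sum_k2^{kp}\,\Pb(f^\sharp>2^k)\lesssim\E(f^\sharp)^p.\qedhere$$
\end{proof}

\subsection{Proof of the Characterization}

\begin{proof}[Proof of {\rm(i)} and {\rm(ii)} of Theorem \ref{main}]
After compression, $W$ is a matrix weight. Assume first that it is continuous and positive
definite, and let $h$ be as in \eqref{h}.

\emph{Step 1: scalar weights.} Fix $v\ne0$, and put $w:=|v|_W^2$ and
$h_v:=\langle hv,v\rangle$. As in Lemma \ref{nest}, $|\arg h_v|\le\theta$ and $|h_v|\sim w$,
both on $\T$ and for the Poisson integrals. If $a\in\mathbb R$ and $|a|\theta<\pi/2$, then
$\operatorname{Re}h_v^a$ is a bounded harmonic function comparable to $|h_v|^a$. Therefore
\begin{equation}\label{power}
(w^a)[z]\sim(w[z])^a,\qquad z\in\mathbb D.
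\end{equation}
Let $I_z:=\{\zeta:z\in\Gamma(\zeta)\}$. On this arc, the Poisson kernel at $z$ is at least
$c/|I_z|$. By \eqref{power} with $a=-1$ and by Jensen's inequality,
$$w[z]\lesssim\Big(\fint_{I_z}w^{-1}\Big)^{-1}\le\Big(\fint_{I_z}w^{p/4}\Big)^{4/p}.$$
Taking $v=f[z]$ gives $(\cN_{\mathbb A}f)^{p/2}\lesssim\mathcal M((\cN_Wf)^{p/2})$, where
$\mathcal M$ is the Hardy--Littlewood maximal operator. Hence
$\|\cN_{\mathbb A}f\|_{L^p}\lesssim\|\cN_Wf\|_{L^p}$.

\emph{Step 2: analytic functions.} Let $g\in H^\infty$ be vector-valued. The function
$\langle h(g-g[z]),g[z]\rangle$ is analytic and vanishes at $z$. By \eqref{h}, the constant
$g[z]$ and the function $g-g[z]$ have correlation at most $\sin\theta$ in $L^2_W$ with
respect to the harmonic measure at $z$. It follows that
$$|g[z]|^2_{W[z]}\le\sec^2\theta\,(|g|_W^2)[z].$$
Write $W=F^*F$ with $F^{\pm1}\in H^\infty$, and take $g:=F^{-1}F[z]v$. This gives
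$|v|_{W[z]}\le\sec\theta\,|F[z]v|$ for every $v$. Thus $\cN_{\mathbb A}P_+f$ is dominated by
the ordinary non-tangential maximal function of the analytic function $FP_+f$. Since
$|FP_+f|^{p/2}$ is subharmonic,
$$\|\cN_{\mathbb A}P_+f\|_{L^p}\lesssim\|FP_+f\|_{L^p}=\|P_+f\|_{L^p_W}.$$
The same holds for $P_-f$, because the reflection $\zeta\mapsto\bar\zeta$ preserves $\theta(W)$.

\emph{Step 3: Brownian motion.} Let $Z$ be a planar Brownian motion started at $0$ and
stopped at its exit time $T$ from $\mathbb D$. Its filtration is continuous. We identify a
function on $\T$ with its value at $Z_T$, so that $W_t=W[Z_t]$ and $f_t=f[Z_t]$. The arguments
of \cite{bgs} (see also \cite{du}) give
\begin{equation}\label{bm}
\|f^\sharp\|_{L^p}\lesssim\|\cN_{\mathbb A}f\|_{L^p},\qquad
\|\cN_Wf\|_{L^p}\lesssim\|f^*\|_{L^p}.
\end{equation}
We recall them to show that the dimension plays no role.

If $|f[z]|_{W[z]}>\lambda$, then $I_z\subset O:=\{\cN_{\mathbb A}f>\lambda\}$, and so
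$\one_O[z]\ge c$. Doob's weak type inequality gives $\Pb(f^\sharp>\lambda)\lesssim|O|$,
which is the first estimate.

For the second, let $z\in\Gamma(\zeta)$ and condition on $Z_T=\zeta$. On the disc with center
$z$ and radius $(1-|z|)/2$, the Poisson kernel with pole $\zeta$ is comparable to
$(1-|z|)^{-1}$. The unconditioned path reaches the concentric disc of half this radius with
probability at least $c(1-|z|)$. Hence the conditioned path reaches it, and then makes a loop
around $z$, with probability at least an absolute constant. On this event, the maximum
principle for the subharmonic function $|f[\cdot]|_{W(\zeta)}$ gives
$f^*\ge|f[z]|_{W(\zeta)}$. Thus $\E((f^*)^p\mid Z_T=\zeta)\gtrsim(\cN_Wf(\zeta))^p$.

Every square integrable random vector has the form $g=g_0+\int b\,dZ+\int b'\,d\bar Z$. Put
$\Pi g:=g_0+\int b\,dZ$. This projection commutes with stopping and extends $P_+$. Since
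$d\langle Z,Z\rangle=0$, a product of stochastic integrals against $dZ$ is a local martingale.
As $h$ is bounded, it follows that $\E\langle h\Pi g,g-\Pi g\rangle=0$. By \eqref{h}, both
$\Pi$ and $I-\Pi$ have norm at most $\sec\theta$ on $L^2_W$.

Stop $f_t$ at the first time when $|f_t|_t>\lambda$. Chebyshev's inequality then gives
$$\Pb(|\Pi f|_W>\lambda)\le\Pb(f^\sharp>\lambda)
+\lambda^{-2}\sec^2\theta\ \E\min\{f^\sharp,\lambda\}^2 ;$$
this is trivial if $\lambda<|f_0|_0$. For $p<2$, integration in $\lambda$ yields
$\|P_+f\|_{L^p_W}\lesssim\|f^\sharp\|_{L^p}$. For $p=2$, this follows from
$|f|_W\le f^\sharp$. The same bounds hold for $P_-f=f-P_+f$. Together with \eqref{bm} and
Steps 1 and 2, this proves (i).

\emph{Step 4: the hypotheses of Proposition \ref{chain}.} By \eqref{power}, condition
\eqref{R} holds for every $q\in(2,\pi/\theta)$. To verify \eqref{V}, let $g$ be square
integrable and let $d_i:=(\Pi g)_{\tau_i}-(\Pi g)_{\tau_{i-1}}$. Take
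$x\in\operatorname{span}\{d_i:i\le k\}$ and $y\in\operatorname{span}\{d_i:i>k\}$.
Then $x$ is $\cF_{\tau_k}$-measurable, while $y$ is an integral against $dZ$ that starts at
$\tau_k$. Hence $\E_{\tau_k}(hy)=0$, and
$$|\langle y,x\rangle_W|=|\E\langle(W-h)y,x\rangle|\le\sin\theta\,\|x\|_W\|y\|_W .$$
So Lemma \ref{nest} applies to the increments of $\Pi g$. With $h^*$ in place of $h$, it
applies to those of $g-\Pi g$. Since $\Pi$ is bounded and commutes with stopping, \eqref{V}
holds with $\beta=2\theta/\pi$.

If $\theta<\pi/4$, we can choose $q<\pi/\theta$ with $2/q+\beta<1$. Proposition \ref{chain}
and \eqref{bm} give $\|\cN_Wf\|_{L^p}\lesssim\|\cN_{\mathbb A}f\|_{L^p}$, which proves (ii).

\emph{Step 5: general matrix weights.} For $r<1$, the weight $W^{(r)}(\zeta):=W[r\zeta]$ is
continuous and positive definite. It is an average of rotations of $W$, so
$\theta(W^{(r)})\le\theta$. By \eqref{power} at $z=0$, the weights $W^{(r)}$ are bounded in
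$L^a$ for some $a>1$. Hence $W\in L^a$ and $W^{(r)}\to W$ in $L^a$. Since $f$ is a fixed
trigonometric polynomial, the squares of $|P_\pm f|_W$, $\cN_Wf$, and $\cN_{\mathbb A}f$,
formed with $W^{(r)}$, converge in $L^a$ to those formed with $W$. For the last of these, we
use the $L^a$ bound for the Poisson maximal operator. Let $r\to1$.
\end{proof}

\subsection{Sharpness of the Angle}

The next lemma provides the building block for all our examples. Vectors in $\mathbb C^N$ are
extended by zero to $\mathbb Z$. We denote the standard basis by $e_1,\dots,e_N$ and put
$\one_l:=e_1+\dots+e_l$.

\begin{lemma}\label{block}
Let $\beta\in(0,1)$ and $L,N\in\mathbb N$. There are a positive definite $N\times N$ matrix
$G$ and a constant $c>0$ such that, with
$$\cD_k(v):=c\sum_{j\ge L}j^{-1-\beta}|v_k-v_{k+j}|^2,\qquad 1\le k\le N,$$
the following hold.
\begin{enumerate}
\item[\rm(i)] $|\langle Gv,v'\rangle|\le\sin(\pi\beta/2)|v|_G|v'|_G$ if, for some $k$, $v$ is
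supported in $\{1,\dots,k\}$ and $v'$ in $\{k+1,\dots,N\}$.
\item[\rm(ii)] $\sum_k\cD_k(v)\le|v|_G^2$.
\item[\rm(iii)] $|\one_N|_G^2\lesssim N^{1-\beta}$, and
$\cD_k(\one_l)\gtrsim\max\{L,l-k+1\}^{-\beta}$ for $k\le l\le N$.
\item[\rm(iv)] $|\langle Gv,e_k\rangle|\lesssim L^{-\beta/2}|v|_G|e_k|_G$ if $v_k=0$.
\end{enumerate}
The constants are independent of $L$ and $N$, and are uniform for $\beta$ in compact subsets
of $(0,1)$.
\end{lemma}

\begin{proof}
Put $r:=1-1/L$ and
$$\phi(\zeta):=\Big|\frac{1-\zeta}{1-r\zeta}\Big|^\beta,\qquad
|v|_G^2:=L^{-\beta}\int_\T\Big|\sum_kv_k\zeta^k\Big|^2\phi .$$
Since $(1-z)/(1-rz)$ has positive real part in $\mathbb D$, Lemma \ref{HS}(ii) gives (i).
The identity $|1-r\zeta|^2=L^{-2}+r|1-\zeta|^2$ shows that
$L^{-\beta}\phi\sim\min\{|1-\zeta|,1/L\}^\beta$. This dominates a multiple of
$\sum_{j\ge L}j^{-1-\beta}|1-\zeta^j|^2$, so (ii) follows from Parseval's identity. Also,
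$$|\one_N|_G^2\lesssim\int_0^\pi\min\{N,1/t\}^2t^\beta\,dt\lesssim N^{1-\beta}.$$
The lower bound in (iii) follows by summing over $j\ge\max\{L,l-k+1\}$.

For (iv), we may assume $L\ge2$. The same identity gives $\phi\le r^{-\beta/2}$ and
$\phi^{-1}\le1+(L|1-\zeta|)^{-\beta}$. Hence $\int\phi\int\phi^{-1}\le1+CL^{-\beta}$. If $g$
has mean zero, the Cauchy--Schwarz inequality gives
$$\int|1-g|^2\phi\ge\Big(\int\phi^{-1}\Big)^{-1}\ge(1-CL^{-\beta})\int\phi .$$
So the squared correlation between $1$ and any such $g$ in $L^2_\phi$ is at most $CL^{-\beta}$.
\end{proof}

Given $\delta\in[0,1/2]$ and scalar weights $w_1,\dots,w_N$ of mean one, define matrix
functions $K$ and $V$ by
\begin{equation}\label{Vdef}
|v|_K^2:=\sum_kw_k\cD_k(v),\qquad |v|_V^2:=|v|_G^2-\delta\sum_k\cD_k(v)+\delta|v|_K^2 .
\end{equation}
Then $V$ has mean $G$, the matrix $V-\delta K$ is constant, and $V\ge\frac12G+\delta K$.

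In the rest of this section, $L=1$ and $w_k(\zeta):=c_\beta|\zeta-e^{2\pi ik/N}|^{-\beta}$,
where $c_\beta$ makes the mean equal to one. For integers
$0<\lambda_1<\dots<\lambda_N<\Lambda$, put
\begin{equation}\label{Wdef}
D(\zeta):=\operatorname{diag}(\zeta^{\lambda_k}),\qquad
W(\zeta):=D(\zeta)^*V(\zeta^\Lambda)D(\zeta),\qquad f(\zeta):=\sum_k\bar\zeta^{\lambda_k}e_k .
\end{equation}
Since $Df=\one_N$, we have $\|f\|_W^2=|\one_N|_G^2\lesssim N^{1-\beta}$.

\begin{lemma}\label{angle}
Let $s:=\sin(\pi\beta/2)$. If $\delta=0$, then $\sin\theta(W)\le s$. In general,
$\sin\theta(W)\le s'$ provided that $s'\in[1/2,1)$, $\eta:=s'-s>0$, and
\begin{equation}\label{eps}
\varepsilon^2:=\int_\T\frac{\delta^2w_1^2}{1+\eta\delta w_1}\le\frac\eta{16}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ and $\varphi'$ be trigonometric polynomials with nonnegative and negative
frequencies, respectively. Write
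$$D\varphi=\sum_{\nu=0}^{\Lambda-1}\zeta^\nu g_\nu(\zeta^\Lambda),\qquad
D\varphi'=\sum_{\nu=0}^{\Lambda-1}\zeta^\nu g'_\nu(\zeta^\Lambda).$$
Terms with different $\nu$ are orthogonal with respect to $V(\zeta^\Lambda)$. By homogeneity,
it suffices to prove, for each pair $g=g_\nu$ and $g'=g'_\nu$, that
\begin{equation}\label{suff}
2|\langle g,g'\rangle_V|\le s'\big(\|g\|_V^2+\|g'\|_V^2\big).
\end{equation}
We have $g=v+g_+$ and $g'=v'+g_-$, where $g_+$ has positive and $g_-$ has negative
frequencies. The constant vector $v$ is supported in $\{k:\lambda_k\le\nu\}$, and $v'$ is
supported in $\{k:\lambda_k>\nu\}$.

By Lemma \ref{block}(i), $|\langle v,v'\rangle_V|\le s|v|_G|v'|_G$. If $\delta=0$, the other
terms of $\langle g,g'\rangle_V$ vanish, and the first assertion follows. In general, Lemma
\ref{HS}(ii) gives $\sin\theta(w_k)\le s$, so
$$|\langle g_+,g_-\rangle_V|=\delta|\langle g_+,g_-\rangle_K|\le s\delta\|g_+\|_K\|g_-\|_K .$$
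For a constant vector $u$ and a function $\psi$ of mean zero, the Cauchy--Schwarz inequality
and Lemma \ref{block}(ii) give
$$|\langle u,\psi\rangle_V|\le\sum_k\int_\T\delta w_k\,\cD_k(u)^{1/2}\cD_k(\psi)^{1/2}
\le\varepsilon|u|_G\big(\|\psi\|_G^2+\eta\delta\|\psi\|_K^2\big)^{1/2}.$$
Put
$$\mathsf a:=|v|_G^2+|v'|_G^2,\qquad \mathsf b:=\|g_+\|_G^2+\|g_-\|_G^2,\qquad
\mathsf c:=\delta\|g_+\|_K^2+\delta\|g_-\|_K^2,$$
and $X:=\varepsilon\sqrt{\mathsf a(\mathsf b+\eta\mathsf c)}$. The estimates above show that
$$2|\langle g,g'\rangle_V|\le s(\mathsf a+\mathsf c)+2X,\qquad
\|g\|_V^2+\|g'\|_V^2\ge\mathsf a+\tfrac12\mathsf b+\mathsf c-2X .$$
Finally, by \eqref{eps} and $s'\ge1/2$,
$$4X\le16\varepsilon^2\mathsf a+\tfrac14(\mathsf b+\eta\mathsf c)
\le\eta(\mathsf a+\mathsf c)+\tfrac12s'\mathsf b .$$
These three inequalities imply \eqref{suff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(iii)}]
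Suppose that $N/2\le l\le N$ and that $\zeta$ is within arc distance $\pi/N$ of
$e^{2\pi il/N}$. For $0\le i<l$, we have $w_{l-i}(\zeta)\gtrsim(N/(i+1))^\beta$ and
$\cD_{l-i}(\one_l)\gtrsim(i+1)^{-\beta}$. Hence, on a set of measure at least $1/2$,
\begin{equation}\label{low}
\max_l|\one_l|_V^2\gtrsim\delta N^\beta\sum_{1\le i\le N/2}i^{-2\beta}.
\end{equation}

Next, $D(\zeta)f[r\zeta]=(r^{\lambda_k})_{k=1}^N$. If the $\lambda_k$ increase fast enough,
then, for each $l$, some radius $r$ makes this vector as close to $\one_l$ as we wish. The
weight $V$ does not depend on the $\lambda_k$ and is finite almost everywhere, and the map
$\zeta\mapsto\zeta^\Lambda$ preserves measure. So we can arrange that $(\cN_Wf)^2$ satisfies the
lower bound \eqref{low} on a set of measure at least $1/4$. Since $P_+f=0$ and
$\|f\|_{L^p_W}^2\le\|f\|_W^2\lesssim N^{1-\beta}$, the best constant $C_p(W)$ in \eqref{goal}
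satisfies
\begin{equation}\label{ratio}
C_p(W)^2\gtrsim\delta N^{2\beta-1}\sum_{1\le i\le N/2}i^{-2\beta}.
\end{equation}

For the endpoint, let $J$ be a large integer and take
$$N:=2^J,\qquad \beta:=\frac12-\frac1J,\qquad \delta:=J^{-3/4},\qquad s':=\frac1{\sqrt2}.$$
Then $\eta\sim1/J$. Since $w_N(\zeta)\lesssim|1-\zeta|^{-1/2}$ and $w_1$ is a rotation of $w_N$,
$$\varepsilon^2\lesssim\delta^2\int_0^\pi\frac{dt}{t+\eta\delta\sqrt t}\lesssim J^{-3/2}\log J .$$
Thus \eqref{eps} holds for large $J$, and $\theta(W)\le\pi/4$. By \eqref{ratio},
$C_p(W)^2\gtrsim\delta J=J^{1/4}$. A direct sum over $J$ is the required operator weight.

If $\theta>\pi/4$, take $N:=m$, $\beta:=1/2+\gamma$, and $s':=\sin\theta$. Since
$\varepsilon^2\le\delta/\eta$, condition \eqref{eps} holds for $\delta:=\eta^2/16$. Now
\eqref{ratio} gives $C_p(W)\gtrsim m^\gamma$.
\end{proof}

\section{The Critical Muckenhoupt Characteristic\label{s3}}

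In this section, we assume only the $A_2$ condition and work with a continuous filtration.

\begin{definition}
For an operator weight $W$, let $[W]_{A_2}$ be the least $Q$ such that
$\|\E_\tau f\|_W^2\le Q\|f\|_W^2$ for all stopping times $\tau$ and all bounded $f$.
\end{definition}

For a matrix weight, this is the usual characteristic, namely the essential supremum of
$\sup_t\chi_t(W)$, where
$$\chi_t(W):=\big\|(\E_tW)^{1/2}(\E_tW^{-1})^{1/2}\big\|^2 .$$
Indeed, $\chi_t(W)$ is the best constant in $|\E_tf|_t^2\le\chi\,\E_t|f|_W^2$. In particular,
$[W^{-1}]_{A_2}=[W]_{A_2}$, and each scalar weight $|v|_W^2$ has characteristic at most
$[W]_{A_2}$.

Let $\theta_*\in(0,\pi/2)$ be the solution of $\sin\theta+2\theta/\pi=1$, and put
$$Q_*:=\sec^2\theta_*\approx1.547 .$$

\begin{theorem}\label{doob}
\begin{enumerate}
\item[\rm(i)] If $[W]_{A_2}\le Q<Q_*$ and $p\in(0,2]$, then, for every bounded $f$,
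$$\|f^*\|_{L^p}\le C_{p,Q}\|f^\sharp\|_{L^p}\qquad\text{and}\qquad
\|f^*\|_{L^2}\le C_Q\|f\|_W .$$
\item[\rm(ii)] On the Brownian filtration, there is an operator weight with
$[W]_{A_2}\le Q_*$ for which $\|f^*\|_{L^2}/\|f\|_W$ is unbounded.
\end{enumerate}
\end{theorem}

\begin{remark}
For scalar weights, the second inequality in (i) holds whenever $[W]_{A_2}<\infty$; see
\cite{ik}. The threshold is therefore a purely high-dimensional phenomenon.
\end{remark}

We need the sharp reverse H\"older exponent. For weights on an interval it is due to
Vasyunin \cite{va}.

\begin{lemma}\label{rh}
Let $w$ be a scalar weight with $[w]_{A_2}\le Q=\sec^2\theta$, and let $1<a<1/\sin\theta$.
Then $\E_\tau w^a\le C_{a,Q}w_\tau^a$ for every stopping time $\tau$.
\end{lemma}

\begin{proof}
After conditioning and normalizing, we may assume that $\tau=0$ and $w_0=1$. Put
$M:=\sup_tw_t$. For $\lambda>1$, stopping when $w_t$ first exceeds $\lambda$ gives
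$$\E(w\one_{\{M>\lambda\}})=\lambda\,\Pb(M>\lambda),\qquad
\E(w^{-1}\one_{\{M>\lambda\}})\le Q\lambda^{-1}\Pb(M>\lambda).$$
For $R>1$, let $M_R:=\min\{M,R\}$ and $S:=\E M_R^a$. Integration over $\lambda\in(1,R)$ yields
$$\E(wM_R^{a-1})\le1+\frac{a-1}aS,\qquad \E(w^{-1}M_R^{a+1})\le Q\frac{a+1}aS .$$
By the Cauchy--Schwarz inequality, $S^2$ is at most the product of these two quantities.
Hence $S\le2Q+Q(1-a^{-2})S$. Since $Q(1-a^{-2})<1$, the number $S$ is bounded independently
of $R$. It remains to note that $w\le M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{doob}]
(i) We may assume that $W$ is a matrix weight and that $Q=\sec^2\theta$ with
$0<\theta<\theta_*$. By Lemma \ref{rh}, condition \eqref{R} holds for $2<q<2/\sin\theta$.
Each projection $\E_{\tau_k}$ has norm at most $\sec\theta$ on $L^2_W$. So Lemma \ref{nest}
gives \eqref{V} with $\beta=2\theta/\pi$. Since $\sin\theta+2\theta/\pi<1$, we can choose $q$
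with $2/q+\beta<1$. Proposition \ref{chain} now gives the first inequality.

For the second, suppose that $f_t\ne0$ and put $u:=W_tf_t/|f_t|_t$. Then
$|f_t|_t=\E_t\langle f,u\rangle$ and $\E_t|u|^2_{W^{-1}}\le Q$. H\"older's inequality and
Lemma \ref{rh}, applied to $W^{-1}$, give
$$|f_t|_t\lesssim\big(\E_t|f|_W^{q'}\big)^{1/q'},\qquad q':=\frac q{q-1}<2 .$$
Hence $\|f^\sharp\|_{L^2}\lesssim\|f\|_W$ by Doob's inequality.

(ii) Let $J$ be a large integer. Put $a:=1/\sin\theta_*$, which exceeds $3/2$, and
$$N:=2^J,\qquad L:=2^{\lfloor J/2\rfloor},\qquad \beta:=\frac{2\theta_*}\pi-\frac1J,\qquad
\delta:=J^{-3/4}.$$
Note that $1-\beta=1/a+1/J$. Let $G$ and $\cD_k$ be as in Lemma \ref{block}.

\emph{The construction.} Run a Brownian motion repeatedly until it has moved by $\pm1$. In the
first stage, $N$ runs produce independent signs $\epsilon_1,\dots,\epsilon_N$. In the second
stage, $J$ further runs produce the binary digits of $\kappa-1$, most significant first, where
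$\kappa$ is uniform on $\{1,\dots,N\}$. Let $y^k_t:=N\,\Pb(\kappa=k\mid\cF_t)$ until $\kappa$
is known. After that, let $y^\kappa$ follow the Brownian motion until it reaches $0$. Each
$y^k$ is a continuous nonnegative local martingale that starts at $1$ and ends at $0$.
Following \cite{cr}, put
$$M^k_t:=\sup_{s\le t}y_s^k,\qquad w_k:=\frac{a-1}a\,(M^k_\infty)^{1/a}.$$
For $\lambda\ge M_t^k$, optional stopping gives
$\Pb(M^k_\infty>\lambda\mid\cF_t)=y_t^k/\lambda$. With $x:=y^k_t/M^k_t\in[0,1]$, it follows that
$$\E_t(M_\infty^k)^b=(M_t^k)^b\Big(1+\frac{bx}{1-b}\Big),\qquad b<1 .$$
Thus $\E w_k=1$ and $\E w_k^{3/2}\lesssim1$. Moreover,
$$\chi_t(w_k)=\Big(1+\frac x{a-1}\Big)\Big(1-\frac x{a+1}\Big)
=1+\frac{2x-x^2}{a^2-1}\le\frac{a^2}{a^2-1}=Q_* .$$
Define $V$ by \eqref{Vdef}, and let $D:=\operatorname{diag}(\epsilon_k)$, $W:=DVD$, and
$f:=D\one_N$.

\emph{The characteristic after the first stage.} At these times $D$ is known. Put
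$\omega_k:=1-\delta+\delta w_k$. The form $|v|_V^2$ is the sum of a constant nonnegative form
and of the forms $\omega_k\cD_k(v)$. The inequality $|\E_tg|_t^2\le\chi\,\E_t|g|_W^2$ can be
checked term by term. Hence
$$\chi_t(W)\le\max_k\chi_t(\omega_k)\le\max_k\chi_t(w_k)\le Q_* .$$
Since $\E\omega_k=1$ and $\omega_k\ge1/2$,
$$\E\omega_k^{-1}=1+\E\frac{(\omega_k-1)^2}{\omega_k}\le1+C\delta^{3/2}.$$
As $\E V=G$, the same termwise argument at time $0$ gives
\begin{equation}\label{Vinv}
\E V^{-1}\le(1+C\delta^{3/2})G^{-1}.
\end{equation}

\emph{The characteristic during the first stage.} The matrix $V$ is independent of this stage.
By \eqref{Vinv}, $\chi_t(W)\le(1+C\delta^{3/2})\chi_t(DGD)$.

Suppose first that $t$ is the end of the $k$th run, where $0\le k\le N$. Up to conjugation by
the known signs, taking $\E_t$ of $DG^{\pm1}D$ keeps the upper left $k\times k$ block of
$G^{\pm1}$ and its diagonal, and deletes all other entries. So $\chi_t(DGD)$ is the largest
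squared $G$-norm among the coordinate projections onto
$\operatorname{span}\{e_1,\dots,e_k\}$ and onto the lines $\mathbb Ce_j$ with $j>k$. By (i) and
(iv) of Lemma \ref{block}, it is at most $\sec^2(\pi\beta/2)$ when $J$ is large.

Now let $t$ fall within the $k$th run. Let $G'$ be obtained from $G$ by deleting the
off-diagonal entries in row $k$ and column $k$. By Lemma \ref{block}(iv),
$$(1-CL^{-\beta/2})G'\le G\le(1+CL^{-\beta/2})G'.$$
The weight $DG'D$ does not involve $\epsilon_k$, so $\chi_t(DG'D)$ is constant during the run.
Therefore $\chi_t(DGD)$ exceeds its value at the start of the run by a factor of at most
$1+CL^{-\beta/2}$. Altogether, throughout the first stage,
$$\chi_t(W)\le(1+CJ^{-9/8})(1+CL^{-\beta/2})\sec^2\Big(\theta_*-\frac\pi{2J}\Big)\le Q_*$$
for large $J$, because the last factor is at most $Q_*(1-c/J)$.

\emph{The maximal function.} At the end of the $l$th run, $f_t=D\one_l$. Hence
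$$(f^*)^2\ge|\one_\kappa|_V^2\ge\delta\sum_{k\le\kappa}w_k\cD_k(\one_\kappa).$$
Let $L\le2^i\le N$, and consider the dyadic block of $2^i$ indices containing $\kappa$. With
probability $1/2$, $\kappa$ lies in its right half. Then each of the $2^{i-1}$ indices $k$ in the
left half satisfies $M^k_\infty\ge N2^{-i}$ and $\cD_k(\one_\kappa)\gtrsim2^{-i\beta}$. These
indices contribute at least
$$c\,2^{i(1-\beta)}(N2^{-i})^{1/a}\ge cN^{1/a}$$
to the last sum. The left halves obtained for different $i$ are disjoint. Consequently,
$$\E(f^*)^2\gtrsim\delta JN^{1/a}=J^{1/4}N^{1/a},\qquad
\|f\|_W^2=|\one_N|_G^2\lesssim N^{1-\beta}=2N^{1/a}.$$
A direct sum over $J$ proves (ii).
\end{proof}

\section{Applications\label{s4}}

In this section, we first compare the Hilbert transform with the martingale transforms.
Let $E_n$ be the averaging operator over the $2^n$ dyadic arcs of $\T$. A \emph{dyadic
martingale transform} is an operator $\sum_n\pm(E_{n+1}-E_n)$. We also put
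$$g_Wf(\zeta):=\Big(\int_0^1\big|\partial_rf[r\zeta]\big|_{W(\zeta)}^2(1-r)\,dr\Big)^{1/2}.$$

\begin{theorem}\label{haar}
For every $\theta\in(0,\pi/2)$ and $m\ge2$, there is an $m\times m$ weight $W$ on $\T$ with
$\theta(W)\le\theta$ such that some dyadic martingale transform on $L^2_W$, and also
$g_W:L^2_W\to L^2$, have norm at least $c_\theta m^{\theta/\pi}$. Consequently, there is an
operator weight for which $\|P_+\|\le\sec\theta$, while the dyadic martingale transforms are not
uniformly bounded and $g_W$ is unbounded.
\end{theorem}

\begin{proof}
Take $W$ and $f$ from \eqref{Wdef}, with $N=m$, $\beta=2\theta/\pi$, and $\delta=0$. By Lemma
\ref{angle}, $\theta(W)\le\theta$. Recall that $\|f\|_W^2\lesssim N^{1-\beta}$.

For fixed $n$, $E_n\bar\zeta^\lambda\to0$ uniformly as $\lambda\to\infty$. For fixed $\lambda$,
$E_n\bar\zeta^\lambda\to\bar\zeta^\lambda$ uniformly as $n\to\infty$. So we can choose
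$n_0=0,\lambda_1,n_1,\lambda_2,\dots$ successively, in such a way that $DE_{n_k}f$ is uniformly
as close to $\one_k$ as we wish. Let $S$ be a martingale transform whose sign is $(-1)^k$ for
$n_{k-1}\le n<n_k$. Then $DSf$ is uniformly close to $v:=((-1)^k)_{k=1}^N$. By Lemma
\ref{block}(ii), $|v|_G^2\gtrsim N$. Hence $\|S\|^2\gtrsim N^\beta$.

Furthermore,
$$(g_Wf)^2=\sum_{k,l}\langle Ge_k,e_l\rangle
\frac{\lambda_k\lambda_l}{(\lambda_k+\lambda_l)(\lambda_k+\lambda_l-1)} .$$
As $\lambda_1$ and the ratios $\lambda_{k+1}/\lambda_k$ tend to infinity, this tends to
$\frac14\sum_k|e_k|_G^2\gtrsim N$. The last assertion follows by taking a direct sum.
\end{proof}

\begin{remark}
If $\theta<\pi/4$, Theorem \ref{main} applies to the weights in Theorem \ref{haar}. Thus, in
infinite dimensions, the $g$-function may fail to characterize a Hardy space that is
characterized both by the maximal function and by the Riesz projections.
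\end{remark}

We end with the radial maximal function of \cite{bcyy} for the Gaussian kernel. For a matrix
weight $W$ on $\mathbb R^n$, let
$$M_Wf(x):=\sup_{t>0}\big|W^{1/2}(x)e^{t\Delta}f(x)\big|,$$
and define, with $I$ running over all cubes,
\begin{gather*}
[W]_{A_2(\mathbb R^n)}:=\sup_I\Big\|\Big(\fint_IW\Big)^{1/2}\Big(\fint_IW^{-1}\Big)^{1/2}\Big\|^2,\\
[W]_{\rm heat}:=\sup_{x,t}\big\|(e^{t\Delta}W(x))^{1/2}(e^{t\Delta}W^{-1}(x))^{1/2}\big\|^2 .
\end{gather*}
The first is the characteristic of \cite{tv}. It is comparable to the one used in \cite{bcyy}
only with constants that depend on $m$. The next theorem shows that the identity
$H^2_W=L^2_W$ of \cite[Theorem 3.16]{bcyy}, with $H^2_W$ normed by $M_W$, is uniform in $m$ for
small characteristics and not for large ones.

\begin{theorem}\label{rn}
\begin{enumerate}
\item[\rm(i)] If $[W]_{\rm heat}\le Q<Q_*$, then $\|M_Wf\|_{L^2}\le C_Q\|f\|_W$, with $C_Q$
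independent of both $m$ and $n$. There is $\varepsilon_n>0$, independent of $m$, such that
$[W]_{A_2(\mathbb R^n)}\le1+\varepsilon_n$ implies $[W]_{\rm heat}\le3/2<Q_*$.
\item[\rm(ii)] There is an absolute constant $Q_0$ such that the norm of $M_W$ is not bounded
over the matrix weights of all sizes with $[W]_{A_2(\mathbb R^n)}\le Q_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By density, we may assume that $f$ is bounded and compactly supported. Fix $T>0$, and let $X$
be the Brownian motion with generator $\Delta$, started at $x$. Theorem \ref{doob}, applied to
the weight $W(X_T)$, gives
$$\E^x\sup_{t\le T}\big|W^{1/2}(X_T)e^{t\Delta}f(X_{T-t})\big|^2
\le C_Q^2\,e^{T\Delta}(|f|_W^2)(x).$$
Integrate in $x$ and reverse time, as in Rota's argument \cite{ro}. We obtain
$$\int_{\mathbb R^n}\E^y\sup_{t\le T}\big|W^{1/2}(y)e^{t\Delta}f(X_t)\big|^2\,dy\le C_Q^2\|f\|_W^2 .$$
Since $\E^y\,e^{t\Delta}f(X_t)=e^{2t\Delta}f(y)$, Jensen's inequality and the limit $T\to\infty$
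prove the first assertion.

For the second, let $w$ be a scalar weight with $[w]_{A_2(\mathbb R^n)}\le1+\varepsilon\le2$. Let
$I$ be the cube with center $x$ and edge length $\sqrt t$. For $R\ge1$, put $b:=\fint_{RI}w$.
Then $\fint_{RI}(w/b+b/w-2)\le\varepsilon$, and so
$$\fint_{RI}|w-b|\le b\sqrt\varepsilon,\qquad\text{while}\qquad\int_{RI}w\le2R^{2n}\int_Iw .$$
Choose first $R$ large and then $\varepsilon$ small, both depending only on $n$. These estimates
give $e^{t\Delta}w(x)\le\frac{11}{10}\fint_Iw$. Applying this to $|v|^2_W$ and $|v|^2_{W^{-1}}$
for all $v$, we get $[W]_{\rm heat}\le(11/10)^2(1+\varepsilon)$, which suffices.

(ii) Let $W$ and $f$ be the endpoint examples in the proof of Theorem \ref{main}(iii). If $b_z$
is the Blaschke factor at $z\in\mathbb D$, then $P_+-b_zP_+\overline{b_z}$ has norm at most
$2\sqrt2$ on $L^2_W$. Its norm equals $\|W[z]^{1/2}(W^{-1})[z]^{1/2}\|$; see \cite{tv}. Poisson
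integrals dominate averages over arcs. Hence the weights $x\mapsto W(e^{ix_1})$ have uniformly
bounded characteristics on $\mathbb R^n$.

The heat semigroup multiplies the $k$th coordinate of $f(e^{ix_1})$ by $e^{-t\lambda_k^2}$. So,
if the $\lambda_k$ increase fast enough, the proof of \eqref{ratio} applies with finitely many
times $t$ in place of the radii $r$. Multiply $f(e^{ix_1})$ by $\psi(x/R)$, where
$0\ne\psi\in C_{\rm c}^\infty(\mathbb R^n)$, and let $R\to\infty$. This shows that the square of
the norm of $M_W$ is at least $cJ^{1/4}$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ba} K. I. Babenko, On conjugate functions, Dokl. Akad. Nauk SSSR 62 (1948), 157--160.

\bibitem{bo} J. Bourgain, Some remarks on Banach spaces in which martingale difference sequences
are unconditional, Ark. Mat. 21 (1983), 163--168.

\bibitem{bo2} J. Bourgain, Pointwise ergodic theorems for arithmetic sets, Publ. Math. Inst.
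Hautes \'Etudes Sci. 69 (1989), 5--45.

\bibitem{bcyy} F. Bu, Y. Chen, D. Yang and W. Yuan, Maximal function and atomic characterizations
of matrix-weighted Hardy spaces with their applications to boundedness of Calder\'on--Zygmund
operators, arXiv:2501.18800.

\bibitem{bgs} D. L. Burkholder, R. F. Gundy and M. L. Silverstein, A maximal function
characterization of the class $H^p$, Trans. Amer. Math. Soc. 157 (1971), 137--153.

\bibitem{cyy} Y. Chen, D. Yang and W. Yuan, Matrix-weighted Campanato spaces: duality and
Calder\'on--Zygmund operators, arXiv:2508.15195.

\bibitem{cyyz} Y. Chen, D. Yang, W. Yuan and Z. Zeng, Atomic characterization and its applications
of matrix-weighted variable Hardy spaces, arXiv:2605.20597.

\bibitem{cg} M. Christ and M. Goldberg, Vector $A_2$ weights and a Hardy--Littlewood maximal
function, Trans. Amer. Math. Soc. 353 (2001), 1995--2002.

\bibitem{cr} R. R. Coifman and R. Rochberg, Another characterization of BMO, Proc. Amer. Math.
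Soc. 79 (1980), 249--254.

\bibitem{dptv} K. Domelevo, S. Petermichl, S. Treil and A. Volberg, The matrix $A_2$ conjecture
fails, i.e. $3/2>1$, arXiv:2402.06961.

\bibitem{du} R. Durrett, Brownian Motion and Martingales in Analysis, Wadsworth, Belmont, 1984.

\bibitem{gptv1} T. A. Gillespie, S. Pott, S. Treil and A. Volberg, Logarithmic growth for matrix
martingale transforms, J. London Math. Soc. (2) 64 (2001), 624--636.

\bibitem{gptv2} T. A. Gillespie, S. Pott, S. Treil and A. Volberg, Logarithmic growth for weighted
Hilbert transforms and vector Hankel operators, J. Operator Theory 52 (2004), 103--112.

\bibitem{go} M. Goldberg, Matrix $A_p$ weights via maximal functions, Pacific J. Math. 211 (2003),
201--220.

\bibitem{gg} V. I. Gurarii and N. I. Gurarii, Bases in uniformly convex and uniformly smooth Banach
spaces, Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971), 210--215.

\bibitem{hs} H. Helson and G. Szeg\H o, A problem in prediction theory, Ann. Mat. Pura Appl. (4) 51
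(1960), 107--138.

\bibitem{hlyy} T. P. Hyt\"onen, Y. Li, D. Yang and W. Yuan, Real-variable theory of function spaces
with operator-valued $A_p$ weights in Banach spaces, arXiv:2604.18303.

\bibitem{ik} M. Izumisawa and N. Kazamaki, Weighted norm inequalities for martingales, T\^ohoku
Math. J. (2) 29 (1977), 115--124.

\bibitem{ja} R. C. James, Super-reflexive spaces with bases, Pacific J. Math. 41 (1972), 409--419.

\bibitem{jqwx} Y. Jiao, X. Quan, L. Wu and G. Xie, On the matrix $A_p$ conjecture, arXiv:2609.14584.

\bibitem{la} M. Lauzon, Maximal functions and Calder\'on--Zygmund theory for vector-valued functions
with operator weights, Indiana Univ. Math. J. 56 (2007), 1723--1748.

\bibitem{le} D. L\'epingle, La variation d'ordre $p$ des semi-martingales, Z. Wahrsch. Verw. Gebiete
36 (1976), 295--316.

\bibitem{mei} T. Mei, Notes on matrix valued paraproducts, Indiana Univ. Math. J. 55 (2006), 747--760.

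\bibitem{nptv} F. Nazarov, G. Pisier, S. Treil and A. Volberg, Sharp estimates in vector Carleson
imbedding theorem and for vector paraproducts, J. Reine Angew. Math. 542 (2002), 147--171.

\bibitem{ni} N. Nikolski, Sublinear dimension growth in the Kreiss matrix theorem, St. Petersburg
Math. J. 25 (2014), 361--396.

\bibitem{pe} V. V. Peller, Hankel Operators and Their Applications, Springer, New York, 2003.

\bibitem{pp} S. Petermichl and S. Pott, A version of Burkholder's theorem for operator-weighted
spaces, Proc. Amer. Math. Soc. 131 (2003), 3457--3461.

\bibitem{ro} G.-C. Rota, An ``Alternierende Verfahren'' for general positive operators, Bull. Amer.
Math. Soc. 68 (1962), 95--102.

\bibitem{stw} M. N. Spijker, S. Tracogna and B. D. Welfert, About the sharpness of the stability
estimates in the Kreiss matrix theorem, Math. Comp. 72 (2003), 697--713.

\bibitem{tv} S. Treil and A. Volberg, Wavelets and the angle between past and future, J. Funct. Anal.
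143 (1997), 269--308.

\bibitem{va} V. Vasyunin, The sharp constant in the reverse H\"older inequality for Muckenhoupt
weights, St. Petersburg Math. J. 15 (2004), 49--79.

\bibitem{wm} N. Wiener and P. Masani, The prediction theory of multivariate stochastic processes, I,
Acta Math. 98 (1957), 111--150; II, Acta Math. 99 (1958), 93--137.

\end{thebibliography}

\end{document}
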